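\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Disc}{\mathop{\rm Disc}\nolimits}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf End-point factorization in exclusive electroproduction\\
of transversely polarized vector mesons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The collinear twist-3 amplitude of $\gamma^*_TN\to\rho_TN$ diverges at the end points of the meson distribution amplitude and at the points $x=\pm\xi$ of the generalized parton distributions (GPDs). We trace these divergences to a missing term of lower order in $\alpha_s$. In the conformal limit of QCD we show that the amplitude factorizes to all orders, with a finite coefficient for each pair of conformal partial waves. The coefficients start at order $\alpha_s^0$. We obtain this order in closed form, including genuine twist 3 and a chiral-odd contribution. Each term is an end-point value of a meson distribution multiplied by the jump of a GPD, or of its slope, at $x=\xi$. The scale dependence of this expression reproduces the end-point logarithms of the order-$\alpha_s$ quark and gluon amplitudes. If the factorization survives confinement, which we do not prove, it determines the large-$Q$ limit of the ratio of transverse to longitudinal amplitudes.
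\end{abstract}

\section{Introduction}

Exclusive meson production is one of the main sources of information on GPDs. Its use rests on factorization, which expresses the amplitude through a short-distance coefficient, a GPD and a meson distribution amplitude (DA). For the reaction
\begin{equation}
N(p_1)+\gamma^*(q)\to\rho(p)+N(p_2)
\end{equation}
factorization is established when the photon and the meson are longitudinally polarized \cite{CFS}. The transverse amplitude is smaller by one power of $Q$, but it is important at all measured virtualities.

Mankiewicz and Piller \cite{MP} calculated its gluon part in the Wandzura--Wilczek (WW) approximation. They found a divergent integral over the meson momentum fraction, and pointed out a second divergence at $x=\pm\xi$ in the quark part. Anikin and Teryaev \cite{AT} calculated the quark part and added the genuine twist-3 graphs. Divergences remained, and with an infrared cutoff they estimated ${\cal A}_T/{\cal A}_L\sim m_\rho\ln Q/Q$ with an undetermined coefficient.

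Later work regulates the end points by parton transverse momenta or a gluon mass \cite{GK,DKPS}, or passes to the high-energy limit, where the transverse momenta of the exchanged gluons do so \cite{AIPSW,Bou}. In effective field theory, end-point divergences can sometimes be removed by subtractions \cite{LN}. For power-suppressed hadronic amplitudes they recur at every order. Their double logarithms have been summed for non-relativistic mesons, but to our knowledge no all-order factorization is available \cite{Bell}. Related soft regions occur in Compton scattering \cite{SS}.

The collinear calculations of \cite{MP,AT} start at order $\alpha_s$. We show that the expansion starts one order earlier, with a coefficient function concentrated at the end points. This term cannot be seen with partons that carry finite momentum fractions, so we find it with colour-singlet sources. In the conformal limit the same method gives factorization to all orders. Our main results are Eqs.~(\ref{fact}) and (\ref{main}). They include a contribution of chiral-odd twist-3 GPDs, which is of the same power as the terms kept in \cite{AT}. Such GPDs were classified for a pion target in \cite{PSW}.

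Several ingredients are borrowed. Soft contributions are extracted from spectral densities in QCD sum rules \cite{NR}, where their relation to end-point behaviour and their interplay with hard gluon exchange are known \cite{LCSR}. We use a spectral density only to match a coefficient, so no duality interval or Borel parameter appears. Bessel-function integrals for conformal form factors are familiar from \cite{PS,BMS}.

Sections 2 and 3 fix the kinematics and the matrix elements. Section 4 derives factorization in the conformal limit, and Section 5 calculates its leading term. Sections 6 and 7 compare this term with the quark and gluon amplitudes of order $\alpha_s$. The last section states the limits of the result and its consequences.

\section{Kinematics}

We use the collinear kinematics of \cite{AT} and massless quarks. With $P=(p_1+p_2)/2$ and $\Delta=p_2-p_1$,
\begin{equation}
\Delta=-2\xi P,\quad q=p+\Delta,\quad p\cdot P=\frac{Q^2}{4\xi},\quad
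n=\frac{P}{p\cdot P},\quad \tilde n=\frac{p}{p\cdot P},
\end{equation}
where $p$ and $P$ are light-like. When the squared mass $s\ll Q^2$ of the produced state is needed, its momentum is
\begin{equation}
k=p+\sigma P,\qquad \sigma=\frac{s}{2p\cdot P}.
\end{equation}
The photon has helicity $\lambda=\pm1$ and polarization vector $\eps$, with $\eps^*\cdot\eps=-1$. We write $\hat a=a\cdot\gamma$, $\bar y=1-y$ and $\Omega_\pm=(1\pm\gamma_5)/2$. A quark moving along $P$ absorbs the photon only if its chirality is $\lambda$:
\begin{equation}\label{chir}
\hat\eps\,\Omega_{-\lambda}\hat P=0,\qquad
\hat\eps^*\hat n\hat p\,\hat\eps=-2\hat n\hat p\,\Omega_\lambda .
\end{equation}
For a meson with polarization vector $e$, the helicity-conserving part of $\langle\rho\,N|\eps\cdot J|N\rangle$ is written as $(e^*\cdot\eps){\cal A}_T$. All formulae are given for one flavour of unit charge. For the $\rho^0$ they are to be combined as $(e_u{\cal A}^u-e_d{\cal A}^d)/\sqrt2$.

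\section{Meson and nucleon matrix elements and their properties}

Let $[\Gamma](y)$ be the distribution of the light-ray matrix element $\langle\rho|\bar\psi\Gamma\psi|0\rangle$ in the momentum fraction $y$ of the antiquark. The fields are separated along $n$, and Wilson lines are implied. We need
\begin{equation}\label{DA}
[\hat\eps\,\Omega_{\pm\lambda}](y)=\tfrac12(e^*\cdot\eps)\,\varphi_\pm(y),\qquad
[\hat n\hat\eps](y)=(e^*\cdot\eps)\,\varphi_T(y).
\end{equation}
In the notation of \cite{BB}, the twist-3 functions are $\varphi_\pm=f_\rho m_\rho(g_\perp^{(v)}\pm\frac14\,dg_\perp^{(a)}/dy)$, and $\varphi_T=f_\rho^T\phi_\perp$ is the chiral-odd DA of twist 2. At $y=0$ the functions $\varphi_-$ and $\varphi_T$ vanish linearly, while $\varphi_+$ does not vanish. Its WW part is
\begin{equation}\label{WW}
\varphi_+^{WW}(y)=f_\rho m_\rho\int_y^1\frac{dv}{v}\,\phi_\parallel(v).
\end{equation}
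Genuine twist 3 also contributes at the end point. The conformal expansion of \cite{BB} gives
\begin{equation}\label{end}
\varphi_+(0)=f_\rho m_\rho\Big[3(1+a_2^\parallel)+20\zeta_3
+\tfrac{15}{4}\zeta_3(3\omega_3^V-\omega_3^A)+\dots\Big],
\end{equation}
where $\zeta_3$ and $\omega_3^{V,A}$ parameterize the quark--antiquark--gluon DAs.

For the nucleon we define
\begin{equation}
\{\Gamma\}(x)=\int\frac{d\tau}{2\pi}\,e^{i\tau x}
\langle p_2|\bar\psi(-\tau\tilde n/2)\,\Gamma\,\psi(\tau\tilde n/2)|p_1\rangle .
\end{equation}
The twist-2 functions $F_\pm=\{\hat{\tilde n}\Omega_\pm\}$ equal $F^q\pm\tilde F^q$ in the notation of \cite{Diehl}. For chiral-even $\Gamma$ one has, at twist 2,
\begin{equation}\label{proj}
\{\Gamma\}=\tfrac12\sum_{\chi=\pm}F_\chi\Tr[\Gamma\,\Omega_\chi\hat P].
\end{equation}
The graphs in which the photon is absorbed by the antiquark follow by charge conjugation. We include them throughout by using the combinations
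\begin{equation}
{\cal F}_\lambda(x)=F_\lambda(x)-F_{-\lambda}(-x),\qquad
{\cal S}_\lambda(x)=\{\hat n\hat p\,\Omega_\lambda\}(x)+\{\hat p\hat n\,\Omega_\lambda\}(-x).
\end{equation}
The second is a chiral-odd GPD of twist 3.

These functions are not analytic at $x=\xi$. With $u=x-\xi$, their leading non-analytic terms are
\begin{equation}
{\cal F}_\lambda\supset a\,|u|+b\,u\ln|u|,\qquad
{\cal S}_\lambda\supset a'\,{\rm sgn}\,u+b'\ln|u| ,
\end{equation}
as for an individual conformal partial wave of complex spin (see \cite{MS} for twist 2). We define
\begin{equation}\label{D}
D=2a+i\pi b,\qquad D_S=2a'+i\pi b' .
\end{equation}
In the absence of the logarithms, $D$ is the jump of the slope of ${\cal F}_\lambda$ and $D_S$ is the jump of ${\cal S}_\lambda$. To see why these combinations matter, express $\ln|u|$ and ${\rm sgn}\,u$ through $\ln(u\pm i0)$. Only the terms with $\ln(u-i0)$ pinch the pole in the following integrals, and the residue gives
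\begin{align}
\int_{-1}^1\frac{dx\,{\cal F}_\lambda(x)}{\xi-\sigma-x-i0}&=\text{analytic}-D\,\sigma\ln(-\sigma-i0)+\dots,\nonumber\\
\int_{-1}^1\frac{dx\,{\cal S}_\lambda(x)}{\xi-\sigma-x-i0}&=\text{analytic}+D_S\ln(-\sigma-i0)+\dots
\label{cut}
\end{align}
for $\sigma\to0$.

A single wave ${\cal F}=b_j(1-z^2)C_j^{3/2}(z)\theta(1-|z|)$, $z=x/\xi$, has
\begin{equation}\label{wave}
{\cal H}\equiv\int\frac{dx\,{\cal F}(x)}{\xi-x-i0}=2b_j,\qquad
\xi D=(j+1)(j+2)\,b_j .
\end{equation}
Thus $\xi D$ is the Compton form factor ${\cal H}$ with each wave weighted by $(j+1)(j+2)/2$. Beyond leading order we define $\varphi_+(0)$, $\varphi_T'(0)$, $D$ and $D_S$ by their conformal expansions with such lowest-order weights. We assume that these four numbers exist. This is a mild condition, since evolution from $\mu_0$ to $\mu$ damps a non-singlet twist-2 wave by $j^{-\eta}$, with $\eta=(4C_F/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$ and $\beta_0=11-2n_f/3$.

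\section{Amplitude in the conformal limit}

In this section the coupling sits at a perturbative zero of the $\beta$-function \cite{BKM}. The meson is replaced by an arbitrary isovector state $X$ of squared mass $s\ll Q^2$. For a conformal primary operator $M^\alpha$, where $\alpha$ stands for its Lorentz indices, consider
\begin{equation}
T_M^\alpha=i\int d^4z\,e^{ikz}\langle p_2|T\,M^\alpha(z)\,\eps\cdot J(0)|p_1\rangle .
\end{equation}
Its discontinuity across the cut that starts at $s=0$ is
\begin{equation}\label{unit}
R^\alpha_M\equiv\frac{\Disc_sT^\alpha_M}{2\pi i}
=\sum_X\delta(s-m_X^2)\langle0|M^\alpha|X\rangle\langle X\,p_2|\eps\cdot J|p_1\rangle .
\end{equation}
The operator product expansion gives
\begin{equation}\label{ope}
T_M^\alpha=\sum_OK^\alpha_{MO}(k,\Delta)\langle p_2|O|p_1\rangle ,
\end{equation}
where $O$ runs over primaries and total derivatives are included in $K$. The kernel $K$ does not depend on the target. It multiplies the two-point function of $O$ in that part of the vacuum correlator $G=\langle MJO\rangle$ which is non-analytic in $t=\Delta^2$.

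Let $W_M^{\alpha\beta}(k)=\sum_X\delta(s-m_X^2)\langle0|M^\alpha|X\rangle\langle X|M^\beta|0\rangle$ be the spectral density of $M$. We now show that
\begin{equation}\label{lemma}
\frac{\Disc_sK^\alpha_{MO}}{2\pi i}=W_M^{\alpha\beta}(k)\,C_{\beta,MO}(k,\Delta),
\qquad C\ \text{regular at}\ s=t=0 .
\end{equation}

For scalar operators of dimensions $2+\nu_i$, conformal symmetry fixes \cite{BMS}
\begin{equation}\label{KKK}
G\propto\int_0^\infty dw\,w\;Q^{\nu_J}K_{\nu_J}(Qw)\;
(-s)^{\nu_M/2}K_{\nu_M}(\sqrt{-s}\,w)\;(-t)^{\nu_O/2}K_{\nu_O}(\sqrt{-t}\,w).
\end{equation}
The non-analytic part of the second Bessel factor is $(-s)^{\nu_M}$ times an entire function of $s$, and similarly for the third. For integer $\nu$ the power is accompanied by one logarithm. The first factor cuts off the integral at $w\sim1/Q$. Hence the part of $G$ that is non-analytic in both variables is $(-s)^{\nu_M}(-t)^{\nu_O}$ times a convergent power series in $s/Q^2$ and $t/Q^2$. The two prefactors are the two-point functions, which proves (\ref{lemma}) for scalars.

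With spin, the coordinate-space correlator is a finite sum of polynomials multiplying scalar correlators with dimensions shifted by integers. The polynomials become derivatives of (\ref{KKK}). Therefore $W_M^{-1}\Disc_sG$ has no branch point at $s=0$, and at worst a pole. (For a conserved current $W_M$ is inverted on its transverse components.) To exclude the pole, expand the product of $J$ and $O$ instead. Only $M$ and its derivatives contribute to $\Disc_sG$, so near $k=0$ this discontinuity equals $W_M(k)$ times a power series in $k$. The polar part thus vanishes on an open subset of the complex cone $k^2=0$, and by analyticity on all of it. Taking the part that is non-analytic in $t$ gives (\ref{lemma}).

We insert (\ref{ope}) and (\ref{lemma}) in (\ref{unit}). The states created from the vacuum by the primaries span the Hilbert space, and different primaries create orthogonal states. For every $X$ it follows that
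\begin{equation}
\langle X\,p_2|\eps\cdot J|p_1\rangle=\sum_{M,O}\langle X|M^\beta|0\rangle\,C_{\beta,MO}\,\langle p_2|O|p_1\rangle .
\end{equation}
Since $C$ is regular at $s=t=0$, dimensional analysis in the Breit frame applies term by term. Components of $M$ and $O$ with collinear twists $\tau_M$ and $\tau_O$, anomalous dimensions included, contribute as $Q^{3-\tau_M-\tau_O}$.

A state of helicity $\pm1$ couples at twist 2 only to chiral-odd operators, and at twist 3 only to chiral-even ones. The term with twists $(2,2)$ vanishes by chirality and angular momentum conservation \cite{DGP}. We therefore obtain
\begin{equation}\label{fact}
{\cal A}_T=\frac1{Q^2}\sum_{M,O}c_{MO}(\alpha_s,\xi)\,
\langle M\rangle_{\mu=Q}\,\langle O\rangle_{\mu=Q}+\text{higher powers}.
\end{equation}
Here $\langle M\rangle$ and $\langle O\rangle$ are conformal moments of the DAs and GPDs. The sum runs over chiral-even pairs with twists $(3,2)$ and chiral-odd pairs with twists $(2,3)$.

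Each $c_{MO}$ is finite in every order of perturbation theory. By (\ref{lemma}), it is the ratio of the leading small-$s$ terms of $\Disc_sK$ and $W_M$, taken for the component of lowest twist. Both are renormalized perturbative series with finite coefficients, and $W_M$ does not vanish at $\alpha_s=0$. In particular, no Sudakov double logarithm of $Q$ is left in a given partial wave.

\section{End-point amplitude}

The coefficients in (\ref{fact}) do not depend on $X$. We can find them by comparing $R_M$ with the DAs of the same states,
\begin{equation}
R_M^\Gamma(y)=\sum_X\delta(s-m_X^2)\langle0|M|X\rangle\,[\Gamma]_X(y),
\end{equation}
for a complete set of sources $M$. By linearity these need not be primary.

We begin with $M=\bar\psi V\psi$, where $V$ is a polynomial in the quark and antiquark momenta $k_1,k_2$. At order $\alpha_s^0$, two-body phase space gives
\begin{equation}\label{two}
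R_M^\Gamma(y)=\frac{N_c}{16\pi^2}\big\langle\Tr[V\hat k_1\Gamma\hat k_2]\big\rangle,\qquad
k_2=yp+\bar y\sigma P+k_\perp ,
\end{equation}
where ${\bf k}_\perp^2=y\bar ys$ and the brackets denote the azimuthal average. At the same order $T_M$ is the handbag graph,
\begin{equation}\label{hand}
T_M=\frac1{2p\cdot P}\int dx\,\frac{\{V\hat k_1\hat\eps\}(x)}{\xi-\sigma-x-i0},
\qquad k_2=(\xi-x)P .
\end{equation}
In both formulae $k_1=k-k_2$. In the discontinuity of (\ref{hand}), polynomial factors are evaluated at the pole, where $k_1=p$ and $k_2=\sigma P$. This is exactly the configuration $y=0$ of (\ref{two}). For this reason the dependence on $V$ drops out of the comparison.

For chiral-even $V$, Eqs.~(\ref{chir}), (\ref{proj}) and (\ref{cut}) give
\begin{equation}\label{even}
R_M=\frac{\sigma D}{4p\cdot P}\Tr[V\hat p\,\hat\eps\,\Omega_\lambda\hat P]
=\frac{16\pi^2\xi}{N_cQ^2}\,D\,R_M^{\hat\eps\Omega_\lambda}(0).
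\end{equation}

The chiral-odd sources of twist 2 are $V=r(y)\,\hat\eps^*\hat n$, with $r$ a polynomial in $y=n\cdot k_2$. Sources of the opposite helicity give zero in (\ref{hand}), because $\hat\eps\hat\eps=0$. The trace in (\ref{two}) with $\Gamma=\hat n\hat\eps$ equals $8y\bar y\,r(y)$. Using (\ref{chir}) and (\ref{cut}) we find
\begin{equation}\label{odd}
R_M=\frac{r(0)\,D_S}{p\cdot P}
=\frac{8\pi^2\xi}{N_cQ^2}\,D_S\,\frac{d}{dy}R_M^{\hat n\hat\eps}(y)\Big|_{y=0}.
\end{equation}
There is no separate quark--gluon GPD in (\ref{odd}). Indeed, the factor $\hat n$ in $V$ selects the bad component of $\bar\psi$ with respect to the nucleon direction. The nucleon operator is then already of twist 3, and an extra transverse gluon or derivative would raise its twist. The genuine twist 3 of the nucleon enters only through ${\cal S}_\lambda$.

It remains to fix the coefficients of the genuine twist-3 meson operators. We take as sources $M=\bar\psi\,\hat n\,\Omega_\pm\,n_\mu\eps^*_\nu G^{\mu\nu}\psi$, with any number of derivatives $n\cdot D$ and no factor of $g$. Both sides of (\ref{even}) then vanish at order $g$, as follows.

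On the left-hand side, a parton of the nucleon cannot enter $M$ directly. For a quark $\hat n\,u(P)=0$, and for a gluon moving along $P$ one has $n_\mu G^{\mu\nu}\eps^*_\nu=0$. A closed quark loop joined to the target by one gluon vanishes by colour. In the only other graph, one quark leg and the gluon leg of $M$ end on the same external quark. This loop depends only on vectors parallel to $n$ and is scaleless.

On the right-hand side, $\langle0|M|q\bar q\rangle$ is scaleless as well, so only three-parton states contribute. In the gauge $n\cdot A=0$, the Dirac equation expresses $y\varphi_+(y)$ as the sum of two correlators of good components. One contains $\partial_\perp$ and the other $gA_\perp$. The first needs a splitting vertex, which is linear in the relative transverse momentum of the two daughter partons. The vertex of $M$ contains no transverse momenta, so the azimuthal average vanishes. In the second, the antiquark and the gluon share the fraction $y$. It is bounded by a constant times
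\begin{equation}
\int d\alpha_{\bar q}\,d\alpha_g\,\delta(y-\alpha_{\bar q}-\alpha_g)\,
\frac{\alpha_{\bar q}\alpha_g^2}{\alpha_g}=\frac{y^3}{6},
\end{equation}
where $\alpha_{\bar q}\alpha_g^2$ comes from the free three-parton DA and $1/\alpha_g$ converts the field strength into $A_\perp$. Hence $\varphi_+(0)=0$ in these states.

Thus (\ref{even}) holds for two-particle sources up to $O(g^2)$ and for three-particle sources up to $O(g^3)$. These sources span the twist-3 operators, and their Gram matrix is non-degenerate at $g=0$. Any further term in (\ref{fact}) is therefore $\alpha_s$ times a matrix element of $\bar\psi\psi$ or $g\bar\psi G\psi$ type. With (\ref{DA}) we finally obtain
\begin{equation}\label{main}
\boxed{\;{\cal A}_T={\cal A}_0(\mu=Q)+O(\alpha_s/Q^2),\qquad
{\cal A}_0=\frac{8\pi^2\xi}{N_cQ^2}\Big[\varphi_+(0)\,D+\varphi_T'(0)\,D_S\Big].\;}
\end{equation}
Here $\varphi_+(0)$ is the full end-point value (\ref{end}), genuine twist 3 included. The amplitude with opposite photon and meson helicities has no term of this order.

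\section{Amplitude of quark-photon scattering}

The derivation of (\ref{main}) used neither the hard-scattering graphs nor the evolution kernels, so these provide an independent test. Let an end-point divergence of the order-$\alpha_s$ amplitude ${\cal A}_1$ be cut off at a momentum fraction $\delta$. We shall check that
\begin{equation}\label{test}
{\cal A}_1=\ln\frac1\delta\;\frac{d{\cal A}_0}{d\ln\mu^2}+\text{finite}.
\end{equation}
The logarithm then cancels in ${\cal A}_0(\mu^2=\delta Q^2)+{\cal A}_1$, as an ordinary collinear logarithm does. This test does not involve the $\beta$-function and applies to QCD with a running coupling.

We calculate ${\cal A}_1$ in the WW approximation, using on-shell spinors with $\langle ij\rangle[ji]=2k_i\cdot k_j$. Let the quarks leaving and entering the nucleon have spinors $|P]$ and $\langle P|$. The exchanged gluon has virtuality $l^2=y(x-\xi)Q^2/(2\xi)$, and its vertices combine as
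\begin{equation}
\gamma_\mu\langle P|\gamma^\mu|2]=2\big(|P\rangle[2|+|2]\langle P|\big).
\end{equation}
If the gluon is emitted before the photon is absorbed, the quark line gives
\begin{equation}
\frac{2\langle1|\hat\eps\,(2\xi\hat P-\hat k_2)|P\rangle[2P]}{-yQ^2}
=-\frac1\xi\langle1|\hat\eps|2].
\end{equation}
The other ordering vanishes for chirality $-\lambda$, by (\ref{chir}). For chirality $\lambda$ one has $\hat\eps\propto|P\rangle[p|+|p]\langle P|$, and this ordering gives
\begin{equation}
\frac{2\langle1P\rangle[2|\hat p\,\hat\eps|P]}{2(x-\xi)\,p\cdot P}
=\frac{2}{x-\xi}\langle1|\hat\eps|2].
\end{equation}
Both expressions hold through first order in $k_\perp$, and both are proportional to the bilinear that defines $\varphi_\pm$. We multiply by $g^2C_F/(N_cl^2)$ and use (\ref{DA}) and (\ref{proj}). With $\xi-x\to\xi-x-i0$ understood, the result is
\begin{equation}\label{quark}
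{\cal A}_1^{q}=\frac{2\pi\alpha_sC_F}{N_cQ^2}\int_0^1\frac{dy}{y}\int_{-1}^1dx
\left\{\varphi_+{\cal F}_\lambda\left[\frac1{\xi-x}+\frac{2\xi}{(\xi-x)^2}\right]
+\frac{\varphi_-{\cal F}_{-\lambda}}{\xi-x}\right\}.
\end{equation}
The coefficient of the double pole diverges, whereas Ref.~\cite{AT} concludes that it is finite in this approximation. However, the first term of the integral ${\cal I}_1^{(q)}$ of that paper, reduced by the equation of motion given there, contains $\int dy\,\varphi_-(y)/\bar y$ and has the same divergence as (\ref{quark}).

In the chiral-odd channel the meson partons have equal helicities and are collinear, while the nucleon quarks $a$ and $b$ carry the transverse momentum. The second ordering is proportional to $\langle12\rangle=0$. The first gives $\langle1|\hat n\hat\eps|2\rangle[ba]/y$, so that
\begin{equation}\label{quarkodd}
{\cal A}_1^{\rm odd}=\frac{4\pi\alpha_sC_F\,\xi}{N_cQ^2}\int_0^1dy\,\frac{\varphi_T(y)}{y^2}
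\int_{-1}^1dx\,\frac{\{2\Omega_\lambda\}(x)+\{2\Omega_\lambda\}(-x)}{x-\xi+i0}.
\end{equation}
This is the two-body kernel of \cite{DKPS} with the roles of meson and nucleon exchanged. The numerator in the $x$ integral differs from ${\cal S}_\lambda$ by terms in which the soft field is a good component. They are continuous at $x=\xi$.

The one-loop evolution of a quark GPD \cite{Diehl} can be written as
\begin{equation}\label{evol}
\frac{dF(x)}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\int_{-1}^1dx'\,
\big[\Theta\,\kappa(x,x')+(\xi\to-\xi)\big]F(x')+\text{virtual term},
\end{equation}
where $\Theta=1$ for $\xi<x<x'$, $\Theta=-1$ for $x'<x<\xi$, and $\Theta=0$ otherwise. For either chirality the quark kernel is
\begin{equation}
\kappa_{qq}=C_F\,\frac{x-\xi}{x'-\xi}\left[\frac1{x'-x}-\frac1{2\xi}\right].
\end{equation}

Consider first the divergence at $y\to0$, for a GPD that vanishes near $x=\xi$. Only the first term of (\ref{evol}) is non-analytic at $x=\xi$, and its slope jumps there by $\partial_x\kappa$. Hence
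\begin{equation}
\xi\frac{dD}{d\ln\mu^2}=\frac{\alpha_sC_F}{4\pi}\int dx\,{\cal F}_\lambda
\left[\frac1{\xi-x}+\frac{2\xi}{(\xi-x)^2}\right].
\end{equation}
Multiplied by $8\pi^2\varphi_+(0)/(N_cQ^2)$, this is the coefficient of $\int_\delta dy/y$ in (\ref{quark}).

Consider next the divergence at $x\to\xi$, for DAs with $\varphi_+(0)=\varphi_T'(0)=0$. We displace the pole as in (\ref{cut}), with $|\sigma|\sim\delta$. The double-pole integral $\int dx\,{\cal F}_\lambda/(\xi-x)^2$ then gives $D\ln(1/\delta)$, and the $x$ integral in (\ref{quarkodd}) gives $D_S\ln(1/\delta)$.

The chiral-even ERBL kernel obeys $\int dy\,V(y,v)/y=C_F(\frac32+\ln v)/v$. Together with (\ref{WW}) this yields
\begin{equation}
\frac{d\varphi_+(0)}{d\ln\mu^2}=\frac{\alpha_sC_F}{2\pi}
\left[\int_0^1dy\,\frac{\varphi_+(y)-\varphi_+(0)}{y}+\frac32\varphi_+(0)\right].
\end{equation}
The chiral-odd kernel equals $C_F\,y/[v(v-y)]$ for $y<v$. For $\varphi_T'(0)=0$ it gives
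\begin{equation}
\frac{d\varphi_T'(0)}{d\ln\mu^2}=\frac{\alpha_sC_F}{2\pi}\int_0^1dy\,\frac{\varphi_T(y)}{y^2}.
\end{equation}
Multiplied by $8\pi^2\xi D/(N_cQ^2)$ and $8\pi^2\xi D_S/(N_cQ^2)$, these reproduce the logarithms of (\ref{quark}) and (\ref{quarkodd}). Thus (\ref{test}) holds, in sign and normalization, for both terms of (\ref{main}).

When both singularities are present, the region $y,|u|\ll1$ contributes
\begin{equation}
\frac{\alpha_sC_F}{2\pi}\,{\cal A}_0\int\frac{dy}{y}\int\frac{du}{u}
\end{equation}
to the sum of (\ref{quark}) and (\ref{quarkodd}). The one-loop Sudakov correction to the photon vertex in ${\cal A}_0$ has the same double-logarithmic integrand with the opposite sign. This agrees with the absence of double logarithms found in Section 4.

\section{Amplitude of gluon-photon scattering}

For gluons we compare with Eqs.~(7), (8) and (10) of \cite{MP}. Let $F^g$ and $\tilde F^g$ have the forward limits $xg(x)$ and $x\Delta g(x)$. Apart from the overall phase and the convention for the antisymmetric tensor, those equations read
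\begin{equation}\label{gluon}
{\cal A}_1^g=\frac{\pi\alpha_sf_\rho m_\rho}{N_cQ^2}\int_{-1}^1dx
\left[{\cal I}_1\frac{F^g}{\xi(\xi-x)}+{\cal I}_2\frac{F^g+\lambda\tilde F^g}{(\xi-x)^2}\right],
\end{equation}
where
\begin{equation}
{\cal I}_1=\int_0^1\frac{dy}{y}\left(4g_\perp^{(v)}-\frac{2\Phi_\parallel}{y}+\frac{g_\perp^{(a)}}{2y\bar y}\right),\qquad
{\cal I}_2=\int_0^1\frac{dy}{y}\left(2g_\perp^{(v)}+\frac{g_\perp^{(a)}}{2y\bar y}\right).
\end{equation}
Put $h=\int dy\,\phi_\parallel/y$, so that $\varphi_+^{WW}(0)=f_\rho m_\rho h$. By Eqs.~(3)--(5) of \cite{MP}, at small $y$ one has $g_\perp^{(v)}\to h/2$, $g_\perp^{(a)}\to2hy$ and $\Phi_\parallel\to-hy/2$. Hence ${\cal I}_1\to4h\ln(1/\delta)$ and ${\cal I}_2\to2h\ln(1/\delta)$,\footnote{For the asymptotic DA the formulae of \cite{MP} give $6/y$ for the integrand of ${\cal I}_2$, although the text of that paper quotes $9/y$.} and
\begin{equation}\label{glog}
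{\cal A}_1^g=\frac{2\pi\alpha_s}{N_cQ^2}\,\varphi_+(0)\,{\cal G}\ln\frac1\delta+\text{finite},\qquad
{\cal G}=\int_{-1}^1dx\left[\frac{2F^g}{\xi(\xi-x)}+\frac{F^g+\lambda\tilde F^g}{(\xi-x)^2}\right].
\end{equation}

Gluons do not appear in ${\cal A}_0$, but they drive the evolution of $D$. In the form (\ref{evol}), the kernels that take $F^g$ to $F^q$ and $\tilde F^g$ to $\tilde F^q$ are \cite{Diehl}
\begin{equation}
\kappa_{qg}=\frac{(x-\xi)(\xi^2+2\xi x-\xi x'-xx')}{4\xi^3(x'-\xi)^2},\qquad
\tilde\kappa_{qg}=\frac{x-\xi}{4\xi(x'-\xi)^2}.
\end{equation}
Their slopes at $x=\xi$ are
\begin{equation}
\partial_x\kappa_{qg}=\frac1{4\xi}\left[\frac{2}{\xi(\xi-x')}+\frac1{(\xi-x')^2}\right],\qquad
\partial_x\tilde\kappa_{qg}=\frac{1}{4\xi(\xi-x')^2}.
\end{equation}
Quarks and antiquarks contribute equally to ${\cal F}_\lambda$, so that
\begin{equation}
\xi\frac{dD}{d\ln\mu^2}\bigg|_{\rm gluon}=\frac{\alpha_s}{4\pi}\,{\cal G}.
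\end{equation}
Multiplying by $8\pi^2\varphi_+(0)/(N_cQ^2)$ we recover (\ref{glog}). The agreement covers the normalization, the relative weight of the single and double poles, and the absence of a single pole for $\tilde F^g$. The divergence found in \cite{MP} is therefore the ordinary mixing of gluons into quarks.

\section{Discussion and Conclusions}

We have obtained the following results.

i) In the conformal limit the transverse amplitude factorizes at twist 3. The coefficient of each pair of conformal partial waves is finite to all orders, Eq.~(\ref{fact}).

ii) The expansion starts at order $\alpha_s^0$ and is given there by (\ref{main}), with the genuine twist 3 of both the meson and the nucleon. The graphs of \cite{MP,AT} belong to the first correction.

iii) The end-point logarithms of the two-particle graphs examined in Sections 6 and 7 coincide with the scale dependence of the leading term. This identity holds in QCD with a running coupling.

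We have not calculated the finite part of the order-$\alpha_s$ coefficient, nor repeated the diagrammatic test for three-particle graphs. The all-order statement holds wave by wave, and we have not studied the convergence of the double sum in higher orders. Most importantly, we have not proved (\ref{fact}) for confined hadrons. There, a spectator that is soft with respect to both hadrons may add a term that cannot be expressed through DAs and GPDs. We expect such a term to be Sudakov suppressed, but this is an assumption. The consequences below depend on it.

We compare (\ref{main}) with the standard longitudinal amplitude \cite{Diehl},
\begin{equation}
{\cal A}_L=\frac{4\pi\alpha_sf_\rho h}{N_cQ}\int_{-1}^1dx\,\frac{C_F{\cal F}+F^g/x}{\xi-x-i0},
\qquad {\cal F}=\tfrac12({\cal F}_++{\cal F}_-).
\end{equation}
For $Q\to\infty$ at fixed $\xi$ one has $h\to3$ and $\varphi_+(0)\to3f_\rho m_\rho$. Only the wave $j=1$ of (\ref{wave}) survives in ${\cal F}$, so $\xi D=6b_1$. The gluon GPD becomes $F^g=3C_F\xi b_1(1-z^2)^2$, because gluons then carry $4C_F$ times the momentum of one flavour. The integral in ${\cal A}_L$ equals $(2+4)C_Fb_1$. The chiral-even, target-spin-independent part of the amplitude therefore obeys
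\begin{equation}
\frac{{\cal A}_T^{\rm even}}{{\cal A}_L}\to\frac{2\pi}{C_F\alpha_s(Q)}\,\frac{m_\rho}{Q}
=\frac{\beta_0}{2C_F}\,\frac{m_\rho}{Q}\ln\frac{Q^2}{\Lambda^2}.
\end{equation}
This is the behaviour estimated in \cite{AT}, with its coefficient now determined.

The chiral-odd part is eventually larger. The lowest conformal wave of ${\cal S}_\lambda$ is $\Sigma_\lambda(\xi+x)\theta(\xi-|x|)/(2\xi^2)$, where $\Sigma_\lambda=\langle p_2|\bar\psi(1+\lambda\gamma_5)\psi|p_1\rangle$. It has $D_S=-\Sigma_\lambda/\xi$. With $\varphi_T'(0)\to6f_\rho^T$ we find
\begin{equation}
{\cal A}_T^{\rm odd}\to-\frac{48\pi^2}{N_cQ^2}\,f_\rho^T(Q)\,\Sigma_\lambda(Q)
\propto\frac{[\alpha_s(Q)]^{-2C_F/\beta_0}}{Q^2}.
\end{equation}
Among the operators in (\ref{fact}), only the local scalar and pseudoscalar densities grow with the scale \cite{BB,BKM}. The ultimate limit of ${\cal A}_T$ is thus set by the corresponding nucleon form factors, and ${\cal A}_T/{\cal A}_L\propto(\ln Q)^{1+2C_F/\beta_0}/Q$. These limits are approached logarithmically, and we do not claim that they describe present data.

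Finally, suppose that at small $\xi$ a single, generally non-integer, conformal spin dominates, ${\cal H}\propto\xi^{-j-1}$. Then (\ref{wave}) and (\ref{main}) give
\begin{equation}
{\cal A}_T^{\rm even}=\frac{4\pi^2(j+1)(j+2)}{N_cQ^2}\,\varphi_+(0)\,{\cal H}.
\end{equation}
In this regime transverse $\rho$ production is proportional, flavour by flavour, to the amplitude of deeply virtual Compton scattering.

\end{document}
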